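# Surpassing the Single-Electron Quantum Limit in Microwave-Controlled Spin Sensing with Free-Space Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin resonance spectroscopy in a transmission electron microscope infers a magnetic moment from the phase it imprints on the beam. Existing precision limits treat each electron as an independent repetition. The Fisher information per electron is then at most $4\theta^2$, where $\theta$ is the largest magnetic phase ($2.65\times10^{-5}$ for a hydrogen 1s spin). We determine the limit when $n$ electrons meet the same spin before it is reset. We optimize over all independently prepared probes, microwave pulses, feedback and electron measurements, with no direct readout of the spin. For $n\theta^2\ll1$, matching upper and lower bounds give $4n\theta^2g(2n\theta)$ with an explicit gain function $g$. The gain sets in at $n=\pi/(4\theta)$, and the information then approaches $\tfrac83n^3\theta^4$. For $n\theta^2\gg1$ it reaches $4n^2\theta^2$, the limit for entangled electrons. At 1.6 nA and with 1 ms of coherent spin evolution, the asymptotic signal-to-noise ratio is about 200 times that of any single-electron scheme. We also prove that the dose needed merely to detect the spin cannot be lowered in this way.

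## I. Introduction

Transmission electron microscopy (TEM) resolves single atoms, while magnetic resonance identifies spins through their spectra. Spin resonance spectroscopy (SRS) in TEM aims to combine the two by preparing a spin with a microwave (MW) pulse and probing it with the beam [1]. Signals from MW-driven spin ensembles have already been observed in this way [2].

Two works set the present theoretical benchmarks. Beltrán-Romero, Löffler, Rätzel and Haslinger [3] computed the classical Fisher information (CFI) on the magnetic moment for diffraction, defocused and Zernike imaging. Their best single-spin bound on the signal-to-noise ratio (SNR) is $1.2\,\mathrm{s}^{-1/2}\sqrt{t_{\rm acq}}$ for an acquisition time $t_{\rm acq}$, using a 1.1 nm beam at 1.6 nA. Reference [4] obtained the quantum Fisher information of radially symmetric probes and showed that an orbital angular momentum measurement attains it. Both works multiply a single-electron information by the number of electrons. This is appropriate for centred beams, which disturb the spin only at second order in the coupling.

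An off-centre electron, however, rotates the spin at first order, and successive rotations can add coherently [5,6]. Accumulation on a common quantum system is a known metrological resource [7]. For electron beams it has been proposed with auxiliary qubits [8,9], with spin qubits that sense the beam [10], and recently with an optical mode, giving Heisenberg scaling for the electron–photon coupling [11]. These schemes measure the common system directly. In SRS the spin is seen only through the weakly coupled electrons, so driving and readout compete for the same electrons.

Estimation from the output of a monitored system has a general theory [12]. In particular, cubic growth of the Fisher information is known for a precession frequency tracked by weak measurements [13]. There the rotation is supplied by an external field and consumes no probes.

Here we solve the competition between driving and readout. We obtain the optimal Fisher information as an explicit function, including its threshold and leading constant, together with a protocol that attains it. The upper bound adapts the purification method of quantum metrology [14,15] to an unobserved spin that retains memory between probes.

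Section II defines the model, and Sec. III states the precision limits. Section IV presents protocols that reach them. Section V treats numerical values, relaxation and practical restrictions, and Sec. VI concludes. The proofs are collected in the Appendix.

## II. Model of Repeated Spin Probing in TEM

We use the magnetic dipole coupling of Ref. [3] for a spin-1/2 with a spherically symmetric density. The beam is paraxial along $z$, and the precession is frozen during each passage. The scattering operator is then (Ref. [4] and Appendix A)

$$\hat S_\lambda=\exp[-i\lambda\,\mathbf a(\hat{\mathbf r})\cdot\hat{\boldsymbol\sigma}],\qquad \mathbf a(\mathbf r)=\alpha(r)\,\mathbf e_\phi. \tag{1}$$

Here $\mathbf r$ is the transverse electron position, $\mathbf e_\phi$ is the azimuthal unit vector, and $\lambda=|\mu|/\mu_{\rm B}$ is the parameter to be estimated. For a hydrogen 1s density,

$$\alpha(r)=\frac{2r_{\rm e}}{a_0}\left[\frac1s-\frac s2K_2(s)\right],\qquad s=\frac{2r}{a_0}, \tag{2}$$

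with the classical electron radius $r_{\rm e}$, the Bohr radius $a_0$ and the modified Bessel function $K_2$.

Our results depend on the profile only through $\theta=\max_r\alpha(r)$, and we assume $\theta\le0.1$. Tabulated values of $K_2$ give $\theta\approx0.498\,r_{\rm e}/a_0\approx2.65\times10^{-5}$, reached at the radius $r_*\approx1.2a_0$. If the beam must avoid some radii, the maximum is taken over the allowed ones.

A *cycle* consists of $n$ passages under the following rules.

1. The spin starts in any $\lambda$-independent state. It is never measured directly and is reset at the end.
2. Each electron is freshly prepared in any state, possibly entangled with an ancilla of its own, and passes once.
3. Any $\lambda$-independent spin rotation may be applied between passages. This covers MW pulses and free precession.
4. Electrons that have passed may be stored and measured jointly in any way. The outcomes may determine later probes and pulses.

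As in Refs. [3,4], $\lambda$ enters only through the electron–spin coupling. The Larmor and MW Rabi frequencies are taken as calibrated.

Let $F_n$ be the supremum of the CFI about $\lambda$, at $\lambda=1$, over all such cycles. Repeating a cycle with $N_{\rm e}$ electrons in total gives the Cramér–Rao bound

$$\mathrm{SNR}=\frac1{\Delta\lambda}\le\sqrt{N_{\rm e}F_n/n}, \tag{3}$$

which can be approached locally for many repetitions. The ratio $F_n/n$ thus takes the place of $\mu_{\rm B}^2\,\mathrm{CFI}$ in Ref. [3].

## III. Fisher Information of the Outgoing Electrons

The setting of Refs. [3,4] corresponds to $n=1$. Optimizing over all probes gives

$$F_1=4\theta^2, \tag{4}$$

or $2.8\times10^{-9}$ for the 1s spin. This bounds every single-electron value in those works. For the Gaussian spin density of Ref. [4], it is about 1.4 times the quantum Fisher information of the best Gaussian beam. We measure all gains against Eq. (4).

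To state the result for general $n$, define

$$X(u)=\int_0^{\pi/2}\max\Big\{u\cos\beta,\ \sqrt{1+u^2\sin^2\beta}\Big\}\,d\beta,\qquad u\ge0. \tag{5}$$

This function increases strictly from $\pi/2$ to infinity. Set $u(t)=0$ for $t\le\pi/2$ and $u(t)=X^{-1}(t)$ otherwise, and let

$$g(\tau)=1+\frac1\tau\int_0^\tau u(t)^2\,dt. \tag{6}$$

**Our main result** is that for every $n$, with $\tau=2n\theta$ and an absolute constant $C$,

$$1-C(\theta+n\theta^2)\ \le\ \frac{F_n}{4n\theta^2\,g(\tau)}\ \le\ e^{3\theta+5n\theta^2}. \tag{7}$$

It is proved in Appendices B–D. Since $\sqrt2u\le X(u)\le\sqrt2u+\pi/2$, the gain satisfies

$$1+\frac{\max(0,\tau-\pi/2)^3}{6\tau}\le g(\tau)\le1+\frac{\tau^2}{6}. \tag{8}$$

For longer cycles, the same appendices show that

$$4n^2\theta^2\left(1-\frac{3}{\theta\sqrt n}\right)\le F_n\le4n^2\theta^2. \tag{9}$$

The right-hand side is the usual Heisenberg bound [16], which also holds for entangled electrons. Independently prepared electrons therefore attain it asymptotically, including its constant.

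For $\theta\ll1$, there are consequently three regimes:

$$F_n\simeq\begin{cases}4n\theta^2,& n\le\pi/(4\theta),\\[2pt] \tfrac83\,n^3\theta^4,&\theta^{-1}\ll n\ll\theta^{-2},\\[2pt] 4n^2\theta^2,& n\gg\theta^{-2}.\end{cases} \tag{10}$$

Equation (7) describes the whole first crossover. At the second, $n\theta^2\sim1$, Eq. (9) and Eq. (15) below determine $F_n$ only up to a constant factor.

The function $g$ expresses a trade-off. The mean of $\mathbf a$ over the probe rotates the spin, whereas its variance lets the electron record the spin direction. If the mean has length $v\theta$, the variance is at most $(1-v^2)\theta^2$. Once the beam has rotated the spin by an angle $D$, the spin direction itself depends on $\lambda$, and the available information per electron grows by the factor $1+D^2$. Indeed,

$$\tau g(\tau)=\max_{0\le v(t)\le1}\int_0^\tau(1-v^2)(1+D^2)\,dt,\qquad D(t)=\int_0^tv(t')\,dt'. \tag{11}$$

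This gain does not extend to detection. Consider deciding between no spin ($\lambda=0$) and one spin ($\lambda=1$) with equal priors and $N_{\rm e}$ electrons. For cycles of any length, the smallest error probability obeys (Appendix E)

$$\tfrac14\cos^{2N_{\rm e}}\theta\le P_{\rm err}\le\tfrac12\cos^{2N_{\rm e}}\theta. \tag{12}$$

Finding the spin thus always costs of order $\theta^{-2}$ electrons. The memory of the spin determines how quickly the precision improves after that.

## IV. Drive-and-Read Holography

The optimal probes are two-path states, a geometry already considered for SRS in Ref. [1]. We work in the frame rotating with the spin. Each electron is placed in an equal superposition of two narrow spots $|\pm\rangle$ on the ring $r=r_*$, positioned so that

$$\mathbf a_\pm=\theta\,(v\,\mathbf e_x\pm\zeta\,\mathbf e_y),\qquad\zeta=\sqrt{1-v^2}. \tag{13}$$

Opposite spots ($v=0$) only read the spin, and coincident spots ($v=1$) only drive it. Behind the sample, the paths are recombined with a $\pi/2$ phase shift. The two output ports $\xi=\pm1$ correspond to the states $(|+\rangle+i\xi|-\rangle)/\sqrt2$. A $\pi/2$ pulse initially prepares the spin along $+y$.

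### A. Example with the optimal schedule

Take $u=u(\tau)$ and solve

$$\dot D=v_u(D):=\min\left\{1,\sqrt{\frac{u^2-D^2}{1+D^2}}\right\},\qquad D(0)=0. \tag{14}$$

Put $D_j=D(2\theta j)$. Electron $j$ uses $v_j=(D_j-D_{j-1})/(2\theta)$. The MW field rotates the spin about $x$, and its accumulated angle before electron $j$ is $-D_{j-1}-\arctan D_{j-1}$.

The weighted sum $Y=\sum_jw_j\xi_j$, with $w_j=\zeta_j(1+D_{j-1}^2)^{1/2}$, attains the lower bound in Eq. (7). Hence feedback and joint measurements bring no advantage at leading order. Two detector channels and a linear estimator suffice.

### B. Example with separate drive and readout

A simpler cycle first sends $d$ electrons with $v=1$. They rotate the spin by $\lambda\Theta$, where $\Theta=2d\theta$. One MW pulse then sets $\langle\hat\sigma_y\rangle=\sin[(\lambda-1)\Theta]$, and $\ell=n-d$ electrons with $v=0$ read this component. To all orders in the coupling,

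$$F_n\ge4d^2\theta^2\,\frac{4\ell\theta^2}{1+4\ell\theta^2}. \tag{15}$$

In the cubic regime, $d=2n/3$ gives $8/9$ of the optimum.

The CFI is a local measure, and this signal is periodic in $\lambda$. The ambiguity can be removed by successively doubling $d$, as in robust phase estimation [17]. Suppose only that $\lambda\in[\tfrac12,\tfrac32]$. Let $11\theta\le\varepsilon<\tfrac12$, $0<\delta<\tfrac14$ and $K=\lceil\log_2(1/\varepsilon)\rceil$. Cycles of at most $2.4/(\varepsilon\theta)$ electrons then determine $\lambda$ to within $\varepsilon$, with probability at least $1-\delta$, using

$$N_{\rm e}\le\frac{65\,K\ln(4K/\delta)}{\sin^2\theta}. \tag{16}$$

Every scheme with $n=1$ and the same guarantee needs

$$N_{\rm e}\ge\frac{\ln[1/(4\delta)]}{\tan^2(2\varepsilon\theta)}. \tag{17}$$

Both bounds are derived in Appendix E. In this range, the dose grows almost logarithmically in $1/\varepsilon$ instead of quadratically.

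## V. Discussion and Experimental Feasibility

Table I evaluates the bounds for the 1s spin at $10^{10}$ electrons per second (1.6 nA). The threshold $n=\pi/(4\theta)\approx3\times10^4$ corresponds to 3 μs.

| Scheme | CFI per electron | SNR$/\sqrt{t_{\rm acq}}$ (s$^{-1/2}$) |
|---|---|---|
| Diffraction, 1.1 nm beam [3] | $8.8\times10^{-11}$ | 0.94 |
| Zernike, 1.1 nm beam [3] | $1.37\times10^{-10}$ | 1.2 |
| Optimum for $n=1$, Eq. (4) | $2.8\times10^{-9}$ | 5.3 |
| Optimum for $n=10^6$ (0.1 ms) | $(1.1\text{–}1.4)\times10^{-6}$ | 108–116 |
| Optimum for $n=10^7$ (1 ms) | $(1.1\text{–}1.4)\times10^{-4}$ | 1070–1170 |

*Table I. Asymptotic precision for a fully polarized spin, with $t_{\rm acq}$ the beam-on time. The intervals combine Eq. (15) with the upper bounds in Eqs. (7) and (8), so they do not involve $C$.*

These rates apply once the phase ambiguity has been resolved. Including that cost, Eq. (16) guarantees $\varepsilon=10^{-3}$ at 95% confidence with $6.2\times10^{12}$ electrons. By Eq. (17), any single-electron scheme needs at least $5.7\times10^{14}$.

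The quadratic gain survives relaxation. Let the spin have initial polarization $P$, and let its Bloch vector shrink isotropically by $e^{-1/n_T}$ before each passage. The cycle of Sec. IV B then yields a CFI of at least

$$\frac{P^2\Theta^2\sin^22\theta}{1+4n\theta^2}\sum_{j=d+1}^ne^{-2j/n_T}. \tag{18}$$

For $n=2d=n_T$ in the cubic regime, this is a gain of about $0.029P^2\tau^2$ over Eq. (4), in place of $\tau^2/6$.

Sub-ångström spots are needed for the optimal constant, but the mechanism also works with wider beams. For a leading-order estimate, take the Gaussian beam of Ref. [3], with standard deviation $\Delta=0.47$ nm. Displaced by $b$, it has $|\langle\mathbf a\rangle|\approx r_{\rm e}(1-e^{-b^2/2\Delta^2})/b$, which peaks at $2.7\times10^{-6}$. When centred, it acquires a mean transverse wavenumber $r_{\rm e}|\langle\hat\sigma_y\rangle|/(2\Delta^2)$, against a spread $1/(2\Delta)$. Displacing the beam and then recording its centred deflection therefore gives about $0.029P^2(r_{\rm e}/\Delta)^2(2n_T|\langle\mathbf a\rangle|)^2$ per electron. For a 1 ms relaxation time and $P=1$, this is $3\times10^{-9}$, roughly twenty times the Zernike value for the same beam.

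A known electrostatic phase commutes with Eq. (1) and can be absorbed into the probe, so it leaves $F_n$ unchanged. Poisson fluctuations of $d$ blur the drive angle by $2\theta\sqrt d$, which is small for $n\theta^2\ll1$.

Three requirements are more restrictive. First, the arrival times or the beam position must be locked to the precession, as in Ref. [5]. Second, the current and beam position must be calibrated to the target precision, because the rotation measures the product $\lambda d\theta$. Third, the spin must survive the cycle. Like Refs. [3,4], our model omits ionization and electronic excitation by the beam. At atomic impact parameters these may limit $n$ well before relaxation does, possibly to below the threshold. Keeping the beam at a larger distance $r$ reduces them, at the price of a smaller $\theta\approx r_{\rm e}/r$. Table I therefore states limits of the model and is not a prediction for a particular material.

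## VI. Conclusions

The single-electron quantum limit governs SRS in TEM only while at most $\pi/(4\theta)$ electrons meet the spin in each cycle. Beyond this threshold, it pays to spend part of the beam on driving the spin. We have determined the optimal division and the resulting Fisher information. For long cycles, unentangled electrons reach the Heisenberg limit without direct spin readout, although the dose for first detection is unchanged. The exact constant at $n\theta^2\sim1$, the exact optimum under continuous relaxation, and the extension to spin columns remain open.

## Appendix

Appendix A recalls the scattering operator. Appendix B bounds the CFI of every cycle by the variational problem (11), which is solved in Appendix C. Appendix D analyzes the two protocols, and Appendix E proves the finite-dose statements.

### A. Scattering operator

Along a straight trajectory, the phase operator is $(e/\hbar)\int\hat A_z\,dz$. For a point spin,

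$$\hat A_z=\frac{\lambda\mu_0\mu_{\rm B}}{4\pi}\,\frac{r\,\mathbf e_\phi\cdot\hat{\boldsymbol\sigma}}{(r^2+z^2)^{3/2}}.$$

The same spin component appears at every $z$, also after averaging over a spherical density, so time ordering is unnecessary. With $r_{\rm e}=e\mu_0\mu_{\rm B}/(2\pi\hbar)$, the integral is $\lambda(r_{\rm e}/r)\,\mathbf e_\phi\cdot\hat{\boldsymbol\sigma}$.

By the two-dimensional Gauss law, averaging multiplies this by the fraction $Q(r)$ of the projected spin density inside radius $r$. For the 1s orbital, the projected density is $\kappa^3rK_1(\kappa r)/(4\pi)$ with $\kappa=2/a_0$. Using $(s^2K_2)'=-s^2K_1$ gives $Q=1-s^2K_2(s)/2$, and hence Eq. (2).

### B. Upper bound for arbitrary cycles

Purify all preparations, and refine each measurement so that it has one Kraus operator per outcome. Neither step lowers the CFI. For a record $o$ of outcomes so far, let $\Psi^o$ be the unnormalized joint state, so that $p(o)=\|\Psi^o\|^2$. Sums become integrals for continuous outcomes.

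For any real vector $\mathbf h^o$, define at $\lambda=1$

$$\chi^o=\partial_\lambda\Psi^o+i(\mathbf h^o\cdot\hat{\boldsymbol\sigma})\Psi^o,\qquad\Lambda=\sum_o\|\chi^o\|^2.$$

Because $\mathbf h^o\cdot\hat{\boldsymbol\sigma}$ is Hermitian, $\partial_\lambda p(o)=2\,\mathrm{Re}\langle\Psi^o|\chi^o\rangle$. The Cauchy–Schwarz inequality gives

$$\mathrm{CFI}=\sum_o\frac{[\partial_\lambda p(o)]^2}{p(o)}\le4\Lambda. \tag{B1}$$

We start with $\mathbf h=0$, so that $\Lambda=0$, and update $\mathbf h$ along each record.

At an electron measurement we keep $\mathbf h$. The Kraus operators commute with $\hat{\boldsymbol\sigma}$ and are complete, so $\Lambda$ is unchanged. At a spin rotation $W$ we replace $\mathbf h\cdot\hat{\boldsymbol\sigma}$ by $W(\mathbf h\cdot\hat{\boldsymbol\sigma})W^\dagger$. This preserves both $\Lambda$ and $|\mathbf h|$.

At the passage of a probe $\psi$, the state becomes $\hat S(\Psi\otimes\psi)$. Write $\langle\cdot\rangle$ for the average over the position distribution of the probe, and put $\mathbf m=\langle\mathbf a\rangle$. Let $R_{\mathbf a}=\exp(-2\,\mathbf a\times)$ be the rotation by $-2|\mathbf a|$ about $\mathbf a$. Then $\hat S^\dagger(\mathbf h'\cdot\hat{\boldsymbol\sigma})\hat S=(R_{\mathbf a}\mathbf h')\cdot\hat{\boldsymbol\sigma}$. With a new vector $\mathbf h'$, differentiation gives

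$$\chi'=\hat S\big[\chi\otimes\psi+i(\mathbf b\cdot\hat{\boldsymbol\sigma})\,\Psi\otimes\psi\big],\qquad\mathbf b=R_{\mathbf a}\mathbf h'-\mathbf a-\mathbf h. \tag{B2}$$

The choice $\mathbf h\equiv0$ gives $|\mathbf b|\le\theta$. By the triangle inequality, $\sqrt\Lambda$ then grows by at most $\theta$ per passage. This proves the upper bounds in Eqs. (4) and (9).

For Eq. (7), we instead choose $\mathbf h'$ so that $\langle\mathbf b\rangle=0$, that is, $\langle R_{\mathbf a}\rangle\mathbf h'=\mathbf h+\mathbf m$. Every unit vector $\mathbf e$ satisfies $\mathbf e\cdot\langle R_{\mathbf a}\rangle\mathbf e\ge\cos2\theta$. The solution therefore exists and obeys

$$|\mathbf h'|\le\frac{|\mathbf h|+|\mathbf m|}{\cos2\theta}. \tag{B3}$$

The two terms in Eq. (B2) are now orthogonal. Since $(\mathbf b\cdot\hat{\boldsymbol\sigma})^2=|\mathbf b|^2$, we obtain the exact recursion

$$\|\chi'\|^2=\|\chi\|^2+p(o)\,\langle|\mathbf b|^2\rangle. \tag{B4}$$

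To bound the last term, regard $\mathbf b$ as a function of $\mathbf a$ on the ball $|\mathbf a|\le\theta$. Its derivative along a unit vector $\mathbf e$ is

$$-2(J\mathbf e)\times R_{\mathbf a}\mathbf h'-\mathbf e,\qquad J=\int_0^1R_{t\mathbf a}\,dt.$$

Here $|J\mathbf e|\le1$ and $|J\mathbf e-\mathbf e|\le\theta$. Since $\mathbf e\cdot(\mathbf e\times R_{\mathbf a}\mathbf h')=0$, the squared norm of the derivative is at most

$$1+4|\mathbf h'|^2+4\theta|\mathbf h'|\le(1+\theta)(1+4|\mathbf h'|^2).$$

The ball is convex, so this bounds the squared Lipschitz constant of $\mathbf b$. A variance equals half the mean squared difference of two independent samples, and the variance of $\mathbf a$ is at most $\theta^2-|\mathbf m|^2$. Hence

$$\langle|\mathbf b|^2\rangle\le(1+\theta)(1+4|\mathbf h'|^2)(\theta^2-|\mathbf m|^2). \tag{B5}$$

Along any record, put $v_j=|\mathbf m_j|/\theta\in[0,1]$ and $D_j=2\theta\sum_{k\le j}v_k$. Equation (B3) gives $2|\mathbf h_j|\le D_j/\cos^n2\theta$ after passage $j$. Also, $\cos^{-2}2\theta\le e^{5\theta^2}$ for $\theta\le0.1$. Summing Eq. (B4) and bounding the average over records by its maximum yields

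$$\mathrm{CFI}\le4\theta^2(1+\theta)\,e^{5n\theta^2}\max_{\{v_j\}}\sum_{j=1}^n(1-v_j^2)(1+D_j^2). \tag{B6}$$

Finally, divide $[0,\tau]$ into $n$ cells of length $2\theta$ and set $v(t)=v_j$ on cell $j$. Since $|d\ln(1+D^2)/dD|\le1$, the quantity $1+D(t)^2$ changes by at most a factor $e^{2\theta}$ within a cell. By Eq. (11), the sum in Eq. (B6) is therefore at most $e^{2\theta}ng(\tau)$. This proves the upper bound in Eq. (7).

### C. Solution of the variational problem

Consider any admissible $v(t)$, and let $u=D(\tau)$. For $0\le D\le u$ define

$$q_u(D)=\inf_{0<v\le1}\left[\frac{u^2-D^2}{v}+(1+D^2)v\right].$$

For $D<u$ the minimizer is $v_u(D)$ from Eq. (14), and $q_u(u)=0$. By definition, every $v\in[0,1]$ satisfies

$$(1-v^2)(1+D^2)\le1+u^2-v\,q_u(D),$$

with equality at $v=v_u(D)$. Since $v\,dt=dD$, the integral in Eq. (11) is at most

$$\Phi(u)=(1+u^2)\tau-\int_0^uq_u(D)\,dD.$$

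Explicitly, $q_u=2\sqrt{(u^2-D^2)(1+D^2)}$ where $v_u<1$, and $q_u=1+u^2$ elsewhere. In both cases $\partial_uq_u=2u/v_u$, so

$$\Phi'(u)=2u\left[\tau-\int_0^u\frac{dD}{v_u(D)}\right]=2u\,[\tau-X(u)].$$

The last step substitutes $D=u\sin\beta$. Thus $\Phi$ has its global maximum at $u=u(\tau)$.

This value is attained. For $\tau\le\pi/2$, take $v\equiv0$. Otherwise, the solution of Eq. (14) reaches $u$ exactly at time $X(u)=\tau$ and gives equality throughout.

As a function of $\tau$, the optimum is a maximum of affine functions with slopes $1+u^2$, and its maximizer $u(\tau)$ is continuous. Its derivative is therefore $1+u(\tau)^2$. It vanishes at $\tau=0$, so integration proves Eq. (11) with $g$ given by Eq. (6).

### D. Fisher information of the two-spot protocols

We treat the spots as points. They are limits of narrow wave packets, and at fixed $n$ the moments below converge as the width tends to zero. This suffices for the supremum $F_n$. Electrons with $v=1$ occupy one spot and receive zero weight.

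Put $U_\pm=\exp(-i\lambda\,\mathbf a_\pm\cdot\hat{\boldsymbol\sigma})$. The outcome $\xi$ acts on the spin through $\hat K_\xi=(U_+-i\xi U_-)/2$. The mean outcome is the expectation of

$$\hat B=\sum_\xi\xi\hat K_\xi^\dagger\hat K_\xi=\zeta\left[\sin(2\lambda\theta)\,\hat\sigma_y-2v\sin^2(\lambda\theta)\,\hat\sigma_z\right]. \tag{D1}$$

For any statistic $Y$, the Cauchy–Schwarz inequality gives $\mathrm{CFI}\ge(\partial_\lambda\mathbb EY)^2/\mathbb EY^2$.

**Noise.** At $\lambda=1$, we have $\|\hat B\|\le2\theta$. For any spin state $\rho$, the operator

$$\sum_\xi\xi\hat K_\xi\rho\hat K_\xi^\dagger=\tfrac i2\left(U_+\rho U_-^\dagger-U_-\rho U_+^\dagger\right)$$

has trace norm at most $\|U_+-U_-\|\le2\theta$. Intervening channels cannot increase this norm. Hence $|\mathbb E\xi_j\xi_k|\le4\theta^2$ for $j\ne k$, including all backaction, and

$$\mathbb E\Big(\sum_jw_j\xi_j\Big)^2\le(1+4n\theta^2)\sum_jw_j^2. \tag{D2}$$

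**Signal of the optimal schedule.** Averaged over its outcome, electron $j$ maps the Bloch vector by

$$M_j=\tfrac12\left(e^{2\lambda\mathbf a_+\times}+e^{2\lambda\mathbf a_-\times}\right).$$

Let $M_j^0$ be the rotation by $2\lambda\theta v_j$ about $x$. The power series of the two maps agree through first order. Thus $M_j-M_j^0$ and its $\lambda$-derivative are $O(\theta^2)$, where all implied constants are absolute. Both maps have norm at most one, and $\|\partial_\lambda M_j^0\|=2\theta v_j$.

Let $\mathbf s_j$ be the mean Bloch vector before electron $j$, and let $\mathbf s_j^0$ be its counterpart built from the maps $M_k^0$. Replacing factors one at a time gives $|\mathbf s_j-\mathbf s_j^0|=O(n\theta^2)$. In the product rule for the derivative, the same replacement changes term $k$ by $O(\theta^2)+2\theta v_k\,O(n\theta^2)$. Summing over $k<j$,

$$|\partial_\lambda\mathbf s_j-\partial_\lambda\mathbf s_j^0|=O(n\theta^2)\,(1+D_{j-1}).$$

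With the pulses of Sec. IV A, $s^0_{j,y}=\cos[(\lambda-1)D_{j-1}-\arctan D_{j-1}]$. At $\lambda=1$ this gives $\partial_\lambda(\lambda s^0_{j,y})=(1+D_{j-1}^2)^{1/2}$, while $|\partial_\lambda\mathbf s_j^0|=D_{j-1}$. Inserting these results into Eq. (D1) and using $1+D\le\sqrt{2(1+D^2)}$, we find

$$\partial_\lambda\mathbb E\xi_j=2\theta w_j\,[1+O(\theta+n\theta^2)].$$

Together with Eq. (D2), this implies $\mathrm{CFI}\ge4\theta^2[1-O(\theta+n\theta^2)]\sum_jw_j^2$.

Each $v_j$ is the cell average of the optimal $v(t)$. By concavity, $1-v_j^2$ is at least the cell average of $1-v(t)^2$. Moreover, $1+D_{j-1}^2\ge e^{-2\theta}[1+D(t)^2]$ on cell $j$. Therefore $\sum_jw_j^2\ge e^{-2\theta}ng(\tau)$, which proves the lower bound in Eq. (7).

**Separate drive and readout.** For $v=0$, the operators $\hat K_\xi$ commute with $\hat\sigma_y$. Conditional on its eigenvalue $\eta=\pm1$, the outcomes are independent with mean $\eta\sin2\lambda\theta$. For a spin along $+y$, one electron thus carries the CFI $4\theta^2$, which completes Eq. (4).

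In the cycle of Sec. IV B, $\mathbb E\eta=\sin[(\lambda-1)\Theta]$. At $\lambda=1$, the sum $Y$ of the $\ell$ outcomes satisfies

$$\partial_\lambda\mathbb EY=\ell\,\Theta\sin2\theta,\qquad\mathbb EY^2=\ell\cos^22\theta+\ell^2\sin^22\theta.$$

Equation (15) follows from $\tan2\theta\ge2\theta$.

The lower bound in Eq. (9) is trivial for $\theta\sqrt n\le3$. Otherwise, take $\ell=\lceil\sqrt n/\theta\rceil$ in Eq. (15) to obtain

$$\frac{F_n}{4n^2\theta^2}\ge1-\frac{2\ell}n-\frac1{4\ell\theta^2}\ge1-\frac3{\theta\sqrt n}.$$

With the relaxation of Sec. V, $\partial_\lambda\mathbb E\xi_j=P\Theta\sin(2\theta)\,e^{-j/n_T}$ for $j>d$. Equation (D2) still applies, and the weights $w_j=e^{-j/n_T}$ give Eq. (18).

### E. Bounds at finite dose

**Detection.** Let $\Psi_0^o$ and $\Psi_1^o$ be the states of Appendix B under the two hypotheses, with discarded spins retained. Define

$$\Omega=\sum_o\langle\Psi_0^o|V^o|\Psi_1^o\rangle,$$

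where $V^o$ is a unitary on the spins, initially the identity. Electron measurements and the introduction of fresh spins preserve $\Omega$. A pulse $W$ also preserves it if we replace $V$ by $WVW^\dagger$.

A passage inserts the spin operator $\langle\psi|\hat S_1|\psi\rangle=\langle\cos|\mathbf a|\rangle-i\,\mathbf c\cdot\hat{\boldsymbol\sigma}$, with real $\mathbf c$. This equals $kZ$ with $Z$ unitary and $k\ge\cos\theta$. Replacing $V$ by $VZ^\dagger$ leaves only the factor $k$, which may depend on the record. We therefore append a fictitious, unmeasured ancilla whose states under the two hypotheses have overlap $\cos\theta/k$. This changes no probabilities, and each passage now multiplies $\Omega$ by exactly $\cos\theta$.

It follows that $\sum_o\sqrt{p_0p_1}\ge|\Omega|=\cos^{N_{\rm e}}\theta$. By the Cauchy–Schwarz inequality, the error probability is at least

$$\tfrac12\sum_o\min(p_0,p_1)\ge\tfrac14\Big(\sum_o\sqrt{p_0p_1}\Big)^2\ge\tfrac14\cos^{2N_{\rm e}}\theta.$$

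For the upper bound in Eq. (12), use $v=0$ and test whether any electron leaves its input state. This parallels the angular momentum test of Ref. [4]. Without a spin, no electron does. With a spin, each remains in that state with probability $\cos^2\theta$, whatever the spin state.

**Single-electron schemes.** With a fresh spin for every passage, the joint electron–spin states for $\lambda$ and $\lambda'$ have an overlap of modulus at least $\cos(|\lambda-\lambda'|\theta)$. The same ancilla argument bounds the error in distinguishing them from below by $\tfrac14\cos^{2N_{\rm e}}(|\lambda-\lambda'|\theta)$.

An estimator with the guarantee of Sec. IV B distinguishes any two values more than $2\varepsilon$ apart, with error at most $\delta$. Letting their separation decrease to $2\varepsilon$ and using $-\ln\cos^2x\le\tan^2x$ gives Eq. (17).

**Doubling protocol.** Put $d_k=2^k\lceil1/(2\theta)\rceil$, $\Theta_k=2d_k\theta$ and $c=\sin2\lambda\theta\in[\sin\theta,3\theta]$. Then $1\le\Theta_0\le1.2$, $d_K\le1.2/(\varepsilon\theta)$ and $d_Kc^2\le1$.

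At stage $k=1,\dots,K$, use $d=\ell=d_k$ and two MW settings, which give $\mathbb E\eta=\cos\lambda\Theta_k$ and $\mathbb E\eta=\sin\lambda\Theta_k$. For each setting, repeat the cycle until at least $L=16\ln(4K/\delta)/\sin^2\theta$ outcomes have been recorded.

Hoeffding's lemma [18] states that a variable $Z\in[-1,1]$ satisfies $\mathbb Ee^{t(Z-\mathbb EZ)}\le e^{t^2/2}$. Apply it first to the outcomes conditional on $\eta$, and then to $\eta$. The sum $Y$ over one cycle obeys

$$\mathbb Ee^{t(Y-\mathbb EY)}\le e^{t^2(\ell+\ell^2c^2)/2}\le e^{\ell t^2}.$$

The cycles are independent. By the Chernoff bound, each sample mean misses its expectation by more than $c/2$ with probability at most $2e^{-Lc^2/16}\le\delta/(2K)$. With probability at least $1-\delta$, no such deviation occurs. Each stage then gives $c\,e^{i\lambda\Theta_k}$ to within $c/\sqrt2$, and hence $\lambda\Theta_k$ modulo $2\pi$ to within $\pi/4$.

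Start from the estimate $\lambda_0=1$, whose error is at most $\tfrac12\le\pi/(4\Theta_0)$. Stage $k$ supplies candidates spaced by $2\pi/\Theta_k$, one of which lies within $\pi/(4\Theta_k)$ of $\lambda$. If $|\lambda_{k-1}-\lambda|\le\pi/(4\Theta_{k-1})$, that candidate lies within $3\pi/(4\Theta_k)$ of $\lambda_{k-1}$ and is the unique nearest one. We take it as $\lambda_k$. By induction, $|\lambda_K-\lambda|\le\pi/(4\Theta_K)<\varepsilon$.

The total number of electrons is at most $4KL+8d_K$. Since $8d_K\le\theta^{-2}$, Eq. (16) follows.
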